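\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\medskip\noindent\underline{#1}}

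\title[Simple deformed permutahedra and contour trees]{Simple deformed permutahedra, pairs of building sets, \\ and contour trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete simplicial fans that coarsen the braid fan, which include the normal fans of all simple deformed permutahedra.
They are in bijection with the pairs of building sets satisfying two separation axioms, and their cones are given by a two-sided version of nested sets.
We deduce a simplicity criterion for arbitrary deformed permutahedra, and the characterization of nestohedra by rooted vertex trees asked for by Postnikov, Reiner and Williams.
We also show that simple deformed permutahedra in~$\R^n$ have $2^{(2+o(1))\binom{n}{\lfloor n/2 \rfloor}}$ distinct normal fans, and that the contour trees of any simply connected simplicial complex are the vertices of a simple polytope.
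\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\para{Deformed permutahedra.}
Let~$V := [n]$ with~$n \ge 2$, and let~$\e_U \in \R^n$ be the indicator vector of~$U \subseteq V$.
A \defn{deformed permutahedron}~\cite{Edmonds, Postnikov} is a polytope in~$\R^n$ whose normal fan coarsens the braid fan.
The normal cone of a vertex is cut out by irredundant inequalities~$x_i \ge x_j$, which we record as the arcs~$i \to j$ of its \defn{vertex digraph}.
The polytope is simple exactly when all these digraphs are forests.
This is the class for which Postnikov, Reiner and Williams developed their theory of face numbers~\cite{PRW}.

The known simple deformed permutahedra come in separate families.
These include the nestohedra~\cite{FeichtnerSturmfels, Postnikov}, the zonotopes of block graphs~\cite{Kim}, the permutreehedra~\cite{PilaudPons} and the other simple quotientopes~\cite{HoangMutze}, and the polytopes arising from Bier spheres of threshold complexes~\cite{JTZ, JZ}.
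Recently, Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki determined which deformations of the associahedron are simple, and asked for an extension to all hypergraphic polytopes~\cite[Thm.~B \& Sect.~3.4]{BGPPST}.
Arbitrary coarsenings of the braid fan are equivalent to semigraphoids~\cite{MPSSW}, and the simplicial ones were examined by computer for~$n = 4$ in~\cite{HMSSW}.
To our knowledge, no description of the simplicial ones was available for general~$n$.
This paper gives one.
Since every coarsening is a product of \defn{essential} ones (those with connected vertex digraphs), we only consider essential fans and $(n-1)$-dimensional polytopes.

\para{Contour pairs.}
A \defn{building set}~$\A$ is a family of non-empty subsets of~$V$ which contains~$V$ and the singletons, and is closed under unions of intersecting members.
A set~$W$ \defn{$\A$-separates} two elements~$u,v \notin W$ if it meets every member of~$\A$ containing both of them.
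A \defn{minimal $\A$-separator} is an inclusion minimal set which $\A$-separates some given~$u$ and~$v$.
We call \defn{contour pair} a pair~$(\A, \B)$ of building sets such that
\begin{enumerate}
\item[(C1)] any disjoint~$A \in \A$ and~$B \in \B$ extend to a partition~$V = A' \sqcup B'$ with~$A \subseteq A' \in \A$ and~$B \subseteq B' \in \B$,
\item[(C2)] all minimal $\A$-separators belong to~$\B$, and all minimal $\B$-separators belong to~$\A$.
\end{enumerate}
For an essential coarsening~$\Sigma$, let~$\A_\Sigma$ (resp.~$\B_\Sigma$) consist of the non-empty sets which, in some vertex digraph of~$\Sigma$, are connected and have no entering (resp.~leaving) arc.
Our main result is the following classification.

\begin{theoremA}[Theorem~\ref{thm:classification}]
\label{thmA:classification}
The map~$\Sigma \mapsto (\A_\Sigma, \B_\Sigma)$ is a bijection from the essential simplicial coarsenings of the braid fan to the contour pairs.
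The fan of a contour pair~$(\A,\B)$ has a ray~$\e_S$ for each~$S \in \A$ such that~$V \ssm S \in \B$, and its cones are given by the binested sets of Definition~\ref{def:binested}.
\end{theoremA}

When~$\A$ contains all non-empty subsets, both axioms are automatic and we recover the nested fan of~$\B$.
In general, the fan is the finest common coarsening of the nested fan of~$\B$ and the negative of the nested fan of~$\A$ (Corollary~\ref{coro:twoNestohedra}).

The axioms and the proof borrow ideas from topology.
The connectedness of minimal separators is a classical form of unicoherence~\cite{Stone, Timar}.
Connected sets with connected complement, and the expansion of an arbitrary set in terms of them, appear in Aarnes' construction of topological measures~\cite{Aarnes}.
The recovery of a tree from the components of its upper and lower parts underlies the contour tree algorithm of Carr, Snoeyink and Axen~\cite{CSA}.

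\para{Simple deformed permutahedra.}
The families~$\A_\Sigma$ and~$\B_\Sigma$ are building sets even if~$\Sigma$ is not simplicial.
For the normal fan of a polytope, they can be read directly from its submodular function (Lemma~\ref{lem:submodular}).
This leads to a criterion which applies to any deformed permutahedron, hypergraphic or not.

\begin{theoremA}[Theorem~\ref{thm:criterion}]
\label{thmA:criterion}
An $(n-1)$-dimensional deformed permutahedron with submodular function~$f$ and building sets~$\A$ and~$\B$ is simple if and only if
\begin{enumerate}[(i)]
\item all minimal $\A$-separators belong to~$\B$, and all minimal $\B$-separators belong to~$\A$, and
\item $f(K \cup \{i\}) + f(K \cup \{j\}) > f(K) + f(K \cup \{i,j\})$ whenever two distinct elements~$i,j \notin K$ lie in a member of~$\A$ contained in~$K \cup \{i,j\}$ and in a member of~$\B$ disjoint from~$K$.
\end{enumerate}
\end{theoremA}

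Some simplicial coarsenings are not normal fans of polytopes~\cite{HMSSW}.
For each contour pair, the polytopal realizations of its fan are the solutions of an explicit system of linear inequalities (Proposition~\ref{prop:realizations}), so that we obtain all simple deformed permutahedra.
We do not have a purely combinatorial test for the solvability of this system (Section~\ref{subsec:open}).

The next statement answers~\cite[Question~8.3]{PRW}, also for non-polytopal fans.
Its polytopal version is~\cite[Conj.~2.21]{BGPPST}.
It is proved there for deformations of the associahedron, and a proof of the general case is announced for a forthcoming paper.

\begin{corollaryA}[Corollary~\ref{coro:rooted}]
An essential coarsening of the braid fan is the normal fan of a nestohedron if and only if all its vertex digraphs are rooted trees.
\end{corollaryA}

\para{Enumeration.}
The classification determines the growth rate of the whole class.

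\begin{theoremA}[Theorem~\ref{thm:counting}]
The number of normal fans of $(n-1)$-dimensional simple deformed permutahedra in~$\R^n$ is $2^{(2+o(1))\binom{n}{\lfloor n/2 \rfloor}}$.
The same estimate holds for the number of essential simplicial coarsenings of the braid fan.
\end{theoremA}

The exponent is asymptotically twice that for nestohedra.
For comparison, arbitrary deformed permutahedra have at least~$2^{2^{n-2}}$ normal fans for large~$n$~\cite{LPP}.

\para{Contour trees.}
The classification also produces new polytopes.
We realize the fan of every contour pair in which~$\A$ is the family of connected sets of a graph and~$\A \subseteq \B$ (Theorem~\ref{thm:graphical}).
This covers the graph associahedra~\cite{CarrDevadoss}, the simple graphical zonotopes, and the following family, which explains our terminology.

\begin{theoremA}[Corollary~\ref{coro:contourTrees}]
Let~$X$ be a connected simplicial complex with vertex set~$V$ such that~$H_1(X; \mathbb{Z}/2) = 0$.
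The contour trees of the generic piecewise linear functions on~$X$ are the vertex digraphs of a flag simple deformed permutahedron.
\end{theoremA}

\section{Preliminaries}

We abbreviate~$K \cup \{i\}$ by~$Ki$ and~$K \cup \{i,j\}$ by~$Kij$.
We write~$\x \equiv \y$ when~$\x - \y \in \R\e_V$.

\subsection{Coarsenings of the braid fan}
\label{subsec:coarsenings}

We view a permutation~$\sigma$ of~$V$ as a word.
Its \defn{chamber} $\set{\x \in \R^n}{x_{\sigma(1)} \ge \dots \ge x_{\sigma(n)}}$ is generated modulo~$\R\e_V$ by the vectors~$\e_U$, where~$U$ ranges over the prefixes of~$\sigma$.
A \defn{coarsening} is a complete polyhedral fan~$\Sigma$ whose maximal cones are unions of chambers.

We use the dictionary of~\cite[Sect.~3]{PRW}.
Each maximal cone of~$\Sigma$ has the form
\[
C_H := \set{\x \in \R^n}{x_i \ge x_j \text{ for all arcs } i \to j \text{ of } H}
\]
for a unique Hasse diagram~$H$ on~$V$, called a \defn{vertex digraph} of~$\Sigma$.
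The facets of~$C_H$ correspond to the arcs of~$H$, and the chambers in~$C_H$ to the linear extensions of~$H$.
The fan is \defn{essential} if its lineality space is~$\R\e_V$, that is, if its vertex digraphs are connected.
It is then simplicial modulo~$\R\e_V$ if and only if they are trees.

A set of nodes of a digraph is \defn{initial} if no arc enters it, and \defn{final} if no arc leaves it.
Thus~$U$ is initial in~$H$ if and only if~$\e_U \in C_H$.
In particular, the members of any chain of subsets of~$V$ are all initial in a common vertex digraph of~$\Sigma$.

The \defn{cut} of an arc~$i \to j$ of a directed tree~$T$ is the set~$S_{ij}$ of nodes which remain connected to~$i$ when this arc is deleted.
Any real vector~$\x$ indexed by the nodes of~$T$ satisfies
\begin{equation}
\label{eq:cuts}
\x \equiv \sum_{i \to j} (x_i - x_j) \, \e_{S_{ij}},
\end{equation}
since the two sides have the same difference along each arc.
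Hence~$C_T$ is generated modulo~$\R\e_V$ by the indicator vectors of the cuts of~$T$.

Two chambers are \defn{adjacent of type~$(i,j \mid K)$} if their permutations are~$\kappa ij \lambda$ and~$\kappa ji \lambda$, where the word~$\kappa$ lists the elements of~$K$.
We say that~$\Sigma$ \defn{splits} them if they lie in distinct maximal cones.
This happens exactly when~$i \to j$ is an arc of the vertex digraph with linear extension~$\kappa ij \lambda$.
The chambers in a convex cone are connected by adjacencies, so a coarsening is determined by the pairs of adjacent chambers that it splits.

\subsection{Submodular functions}
\label{subsec:submodular}

For~$f : 2^V \to \R$ with~$f(\varnothing) = 0$ and distinct~$i,j \notin K$, let
\[
\delta_{ij|K} f := f(Ki) + f(Kj) - f(K) - f(Kij).
\]
The function~$f$ is \defn{submodular} if all these numbers are non-negative.
The deformed permutahedra are the polytopes
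\[
P_f := \set{\x \in \R^n}{\langle \e_V, \x \rangle = f(V) \text{ and } \langle \e_U, \x \rangle \le f(U) \text{ for all } U \subseteq V}
\]
with~$f$ submodular, and~$f(U)$ is the maximum of~$\langle \e_U, \cdot \rangle$ on~$P_f$~\cite{Edmonds}.
The vertices of~$P_f$ selected by two adjacent chambers of type~$(i,j \mid K)$ differ by~$\delta_{ij|K} f \cdot (\e_i - \e_j)$.
Therefore, the outer normal fan of~$P_f$ splits these chambers if and only if~$\delta_{ij|K} f > 0$.

\subsection{Building sets}

All our building sets contain~$V$ and the singletons.
The \defn{$\A$-components} of~$U \subseteq V$ are the maximal members of~$\A$ contained in~$U$.
They partition~$U$.
A set~$W$ thus $\A$-separates~$u$ and~$v$ when these lie in distinct $\A$-components of~$V \ssm W$.
Such a set is non-empty, and its supersets avoiding~$u$ and~$v$ also $\A$-separate them.
We will often use the following observation.
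If some members of~$\A$ are pairwise disjoint, and no union of two or more of them is in~$\A$, then they are the $\A$-components of their union.

The \defn{nestohedron} of~$\B$ is the Minkowski sum~$\triangle_\B := \sum_{B \in \B} \operatorname{conv}\set{\e_b}{b \in B}$, and its normal fan is the \defn{nested fan} of~$\B$.
Its vertex digraphs are \defn{rooted} trees, meaning trees with a unique source~\cite[Prop.~7.8]{Postnikov}.
Its submodular function counts the members of~$\B$ meeting a given set, so~$\delta_{ij|K}$ counts those which contain~$i$ and~$j$ and avoid~$K$.
Hence the nested fan splits adjacent chambers of type~$(i,j \mid K)$ if and only if~$i$ and~$j$ lie in the same $\B$-component of~$V \ssm K$.

\subsection{Cross-free families}

A family of subsets of~$V$ is \defn{cross-free} if any two of its members are nested, are disjoint, or cover~$V$.
This property is preserved by complementing the members.

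\begin{proposition}[{\cite{EdmondsGiles}, see also \cite[Sect.~13.4]{Schrijver}}]
\label{prop:EdmondsGiles}
For any cross-free family~$\F$, there are a directed tree~$T$ and a map~$\varphi$ from~$V$ to the nodes of~$T$ such that taking the preimage by~$\varphi$ of the cut of an arc is a bijection from the arcs of~$T$ to~$\F$.
\end{proposition}

The map~$\varphi$ need not be injective or surjective.

\section{Simplicial coarsenings of the braid fan}

In this section, we state the classification in detail and illustrate it.
We then show that the axioms (C1) and~(C2) are necessary (Section~\ref{subsec:necessity}) and sufficient (Section~\ref{subsec:sufficiency}).

\subsection{Contour pairs}

Let~$(\A,\B)$ be a contour pair, as defined in the introduction.
The \defn{branches} of~$A \in \A$ are the $\B$-components of~$V \ssm A$.
We will use the axioms in the following form, together with the versions obtained by exchanging~$\A$ and~$\B$:
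\begin{enumerate}
\item[(C1$'$)] if~$D$ is a branch of~$A \in \A$, then~$V \ssm D \in \A$,
\item[(C2$'$)] if~$W$ $\A$-separates~$u$ and~$v$, then so does some $\B$-component of~$W$.
\end{enumerate}
For the first, apply~(C1) to~$A$ and~$D$, and use the maximality of~$D$.
For the second, take the $\B$-component of~$W$ containing a minimal separator of~$u$ and~$v$.
Conversely, (C2$'$) forces each minimal $\A$-separator to be one of its own $\B$-components, and so to belong to~$\B$.

\begin{definition}
\label{def:binested}
A set~$S$ is \defn{solid} if~$S \in \A$ and~$V \ssm S \in \B$.
A family~$\F$ of solid sets is \defn{binested}~if
\begin{enumerate}
\item[(N1)] $\F$ is cross-free,
\item[(N2)] no union of two or more pairwise disjoint members of~$\F$ belongs to~$\A$,
\item[(N3)] no union of two or more pairwise disjoint complements of members of~$\F$ belongs to~$\B$.
\end{enumerate}
Its cone is~$C_\F := \R\e_V + \sum_{S \in \F} \R_{\ge 0} \, \e_S$.
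\end{definition}

\begin{definition}
A \defn{contour tree} of~$(\A,\B)$ is a directed tree~$T$ on~$V$ such that, for each initial set~$U$, the connected components of~$T[U]$ are the $\A$-components of~$U$, and those of~$T[V \ssm U]$ are the $\B$-components of~$V \ssm U$.
\end{definition}

These notions are symmetric: we may exchange~$\A$ and~$\B$, complement the solid sets, and reverse the arcs.

\begin{theorem}
\label{thm:classification}
For any contour pair~$(\A,\B)$, the cones of the binested sets form an essential simplicial coarsening~$\Sigma(\A,\B)$ of the braid fan, whose vertex digraphs are the contour trees of~$(\A,\B)$.
The map~$(\A,\B) \mapsto \Sigma(\A,\B)$ is a bijection from the contour pairs to the essential simplicial coarsenings, with inverse~$\Sigma \mapsto (\A_\Sigma, \B_\Sigma)$.
\end{theorem}

\subsection{Four families of contour pairs}

We first locate some known fans in this classification.

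\begin{example}[Nestohedra]
If~$\A$ consists of all non-empty sets, then~$(\A,\B)$ is a contour pair for every building set~$\B$.
The complements of the members of a binested set form a nested set of~$\B$ in the sense of~\cite{FeichtnerSturmfels, Postnikov}.
\end{example}

\begin{example}[Permutreehedra]
For~$D \subseteq V$, let~$\A_D$ consist of the non-empty sets~$U$ which contain every~$d \in D$ with~$\min U < d < \max U$.
The pairs~$(\A_D, \A_E)$ correspond to the permutree fans of~\cite{PilaudPons}.
We get the permutahedron for~$D = E = \varnothing$, the associahedron for~$(D,E) = (\varnothing, V)$, and a parallelepiped for~$D = E = V$.
\end{example}

\begin{example}[Bier fans]
\label{exm:Bier}
Let~$\Gamma$ be a simplicial complex on~$V$ with~$\varnothing \in \Gamma$ and~$V \notin \Gamma$.
Let~$\A$ consist of the singletons and the non-faces of~$\Gamma$, and~$\B$ of the singletons and the complements of the faces of~$\Gamma$.
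The contour trees are stars, and we obtain, up to sign, the Bier fan of~\cite{JTZ, JZ}.
\end{example}

\begin{example}[Graphs]
\label{exm:graphs}
The \defn{tubes} of a connected graph~$G$ on~$V$ are the non-empty sets inducing connected subgraphs.
Let both~$\A$ and~$\B$ be the family of tubes.
Deleting one component of~$G - A$ from~$G$ leaves a connected graph when~$A$ is a tube, so~(C1) holds.
Hence we have a contour pair exactly when all minimal separators of~$G$ are tubes.
This is true for chordal graphs and false for the $4$-cycle.
For a block graph, the fan is the normal fan of the graphical zonotope.
The other cases are treated in Section~\ref{sec:contourTrees}.
\end{example}

\subsection{Necessity}
\label{subsec:necessity}

The first two lemmas do not assume that the fan is simplicial.

\begin{lemma}
\label{lem:components}
For any essential coarsening~$\Sigma$, the families~$\A_\Sigma$ and~$\B_\Sigma$ are building sets.
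If~$U$ is initial in a vertex digraph~$H$ of~$\Sigma$, then the connected components of~$H[U]$ are the $\A_\Sigma$-components of~$U$, and those of~$H[V \ssm U]$ are the $\B_\Sigma$-components of~$V \ssm U$.
\end{lemma}

\begin{proof}
The smallest cone of~$\Sigma$ containing~$\e_U$ is the smallest face of~$C_H$ containing~$\e_U$.
Its linear span consists of the vectors that are constant on each component of~$H[U]$ and of~$H[V \ssm U]$.
These components therefore depend only on~$U$, and not on the choice of~$H$.

The components of~$H[U]$ are initial and connected in~$H$, so they belong to~$\A_\Sigma$.
Conversely, let~$A \in \A_\Sigma$ be contained in~$U$, and choose~$H$ in which both~$A$ and~$U$ are initial.
By the first paragraph, $H[A]$ is connected, so~$A$ lies in one component of~$H[U]$.
Hence the components of~$H[U]$ are the maximal members of~$\A_\Sigma$ in~$U$.
If~$U$ is the union of two intersecting members of~$\A_\Sigma$, these lie in the same component, so~$U \in \A_\Sigma$.
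Clearly, $\A_\Sigma$ contains~$V$ and the singletons.
The argument for~$\B_\Sigma$ is symmetric.
\end{proof}

\begin{lemma}
\label{lem:C1}
For any essential coarsening~$\Sigma$, the pair~$(\A_\Sigma, \B_\Sigma)$ satisfies~\textup{(C1)}.
\end{lemma}

\begin{proof}
Let~$A \in \A_\Sigma$ and~$B \in \B_\Sigma$ be disjoint, and let~$A$ be initial in the vertex digraph~$H$.
By Lemma~\ref{lem:components}, $B$ lies in a component~$B'$ of~$H[V \ssm A]$, and~$B' \in \B_\Sigma$.
As~$H$ is connected, all other components of~$H[V \ssm A]$ are attached to the connected set~$A$.
Hence~$V \ssm B'$ is connected and initial in~$H$, so it belongs to~$\A_\Sigma$.
\end{proof}

\begin{lemma}
\label{lem:C2}
If~$\Sigma$ is moreover simplicial, then~$(\A_\Sigma, \B_\Sigma)$ satisfies~\textup{(C2)}.
\end{lemma}

\begin{proof}
Suppose that~$W$ $\A_\Sigma$-separates~$u$ and~$v$, and let~$W$ be final in the vertex digraph~$T$, which is a tree.
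By Lemma~\ref{lem:components}, the path from~$u$ to~$v$ in~$T$ meets a component~$B$ of~$T[W]$, and~$B$ is a $\B_\Sigma$-component of~$W$.
The set~$B$ is final, and~$u$ and~$v$ lie in distinct components of~$T[V \ssm B]$.
By Lemma~\ref{lem:components} again, $B$ $\A_\Sigma$-separates them.
This proves~(C2$'$), and the other half of~(C2) is symmetric.
\end{proof}

\subsection{Sufficiency}
\label{subsec:sufficiency}

We now fix a contour pair~$(\A,\B)$.
The \defn{boundary} of~$U \subseteq V$ is
\[
\partial U := \set{V \ssm D}{D \text{ is a branch of an $\A$-component of } U}.
\]
By~(C1$'$), it consists of solid sets.
Note that~$\partial \varnothing = \partial V = \varnothing$.
For~$A \in \A$, we have $\e_A = \e_V - \sum_D \e_D \equiv \sum_D \e_{V \ssm D}$, where~$D$ ranges over the branches of~$A$.
Thus~$\e_U$ is, modulo~$\R\e_V$, a non-negative combination of the vectors~$\e_S$ with~$S \in \partial U$.

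We will show that the boundaries along a chain form a binested set, which makes the fan complete.
We will then recover the coefficients of a point of~$C_\F$ from the boundaries of its superlevel sets, which makes the cones intersect properly.

\begin{lemma}
\label{lem:twoSets}
Let~$A, A' \in \A$ with~$A \cup A' \notin \A$.
There are branches~$D$ of~$A$ and~$D'$ of~$A'$ such that
\[
A' \subseteq D, \qquad A \subseteq D', \qquad D \cup D' = V \qquad\text{and}\qquad D \cap D' \ne \varnothing.
\]
\end{lemma}

\begin{proof}
The sets~$A$ and~$A'$ are the $\A$-components of their union.
Pick~$u \in A$ and~$v \in A'$.
By~(C2), they are $\A$-separated by some~$W \in \B$ disjoint from~$A \cup A'$.
Let~$D$ and~$D'$ be the branches of~$A$ and~$A'$ containing~$W$, so that~$D \cap D' \ne \varnothing$.
By~(C1$'$), the sets~$V \ssm D \supseteq A$ and~$V \ssm D' \supseteq A'$ belong to~$\A$.
They avoid~$W$, and contain~$u$ and~$v$ respectively, so they are disjoint.
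This gives the remaining assertions.
\end{proof}

\begin{lemma}
\label{lem:chain}
If~$U_1 \subseteq \dots \subseteq U_m$, then~$\partial U_1 \cup \dots \cup \partial U_m$ is binested.
\end{lemma}

\begin{proof}
Let~$\mathcal{N}$ be the set of all $\A$-components of~$U_1, \dots, U_m$.
Any two members of~$\mathcal{N}$ are nested or disjoint.
Moreover, no union of two or more pairwise disjoint members of~$\mathcal{N}$ belongs to~$\A$.
Indeed, such a union is contained in some~$U_\ell$ and strictly contains an $\A$-component of this~$U_\ell$.
Below, $D_p$ always denotes a branch of some~$A_p \in \mathcal{N}$, and~$S_p := V \ssm D_p \supseteq A_p$.

\para{Condition (N1).}
We show that~$D_1$ and~$D_2$ are nested, are disjoint, or cover~$V$.
If~$A_1 \subseteq A_2$, then~$D_2$ lies in one branch of~$A_1$, so it is contained in~$D_1$ or disjoint from it.
The case~$A_2 \subseteq A_1$ is symmetric.
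Otherwise, Lemma~\ref{lem:twoSets} gives branches~$D$ of~$A_1$ and~$D'$ of~$A_2$ with~$D \cup D' = V$.
If~$D_1 = D$ and~$D_2 = D'$, we are done.
If, say, $D_1 \ne D$, then~$D_1 \subseteq V \ssm D \subseteq D'$, so~$D_1$ is contained in~$D_2$ or disjoint from it.

\para{Condition (N2).}
Suppose that~$S_1, \dots, S_k$ are pairwise disjoint, with~$k \ge 2$, and that their union is in~$\A$.
Then~$A_1, \dots, A_k$ are pairwise disjoint, so they are the $\A$-components of their union.
Pick~$u \in A_1$ and~$v \in A_2$.
By~(C2), they are $\A$-separated by some~$W \in \B$ disjoint from~$A_1 \cup \dots \cup A_k$.
Since~$S_1 \cup \dots \cup S_k \in \A$ contains~$u$ and~$v$, the set~$W$ meets some~$S_p$.
Hence~$W$ lies in a branch~$D \ne D_p$ of~$A_p$.
By~(C1$'$), $V \ssm D$ belongs to~$\A$.
It contains~$A_p$, and it contains~$A_q \subseteq S_q \subseteq D_p$ for all~$q \ne p$.
So it contains~$u$ and~$v$ and avoids~$W$, a contradiction.

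\para{Condition (N3).}
Suppose that~$D_1, \dots, D_k$ are pairwise disjoint, with~$k \ge 2$, and that their union is in~$\B$.
Choose~$p$ with~$|A_p|$ minimal.
Since~$D_p$ is a maximal member of~$\B$ avoiding~$A_p$, the set~$A_p$ meets some~$D_q$ with~$q \ne p$.
Then~$A_p \not\subseteq A_q$, so~$A_p$ and~$A_q$ are disjoint by the choice of~$p$.
Let~$D$ and~$D'$ be the branches of~$A_p$ and~$A_q$ given by Lemma~\ref{lem:twoSets}.
As~$A_p \subseteq D'$ meets~$D_q$, we have~$D' = D_q$.
Then~$D_p \subseteq V \ssm D' \subseteq D$, so that~$D = D_p$.
But~$D \cap D' \ne \varnothing$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:tree}
Let~$\F$ be binested, and let~$T$ and~$\varphi$ represent it as in Proposition~\ref{prop:EdmondsGiles}.
Let~$I$ be a non-empty proper initial set of nodes of~$T$, and let~$U := \varphi^{-1}(I)$.
Then
\begin{enumerate}[(i)]
\item the preimages of the components of~$T[I]$ are the $\A$-components of~$U$, and the preimages of the components of~$T - I$ are the $\B$-components of~$V \ssm U$,
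\item $\partial U$ consists of the members of~$\F$ corresponding to the arcs leaving~$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that~$T[I]$ is connected.
Each component of~$T - I$ is joined to~$I$ by a single arc, which leaves~$I$.
The preimages~$D_1, \dots, D_k$ of these components are thus the complements of the members of~$\F$ corresponding to the arcs leaving~$I$.
They are pairwise disjoint and belong to~$\B$.
By~(N3), they are the $\B$-components of their union~$V \ssm U$.
This union is not~$V$: for~$k = 1$ because solid sets are non-empty, and for~$k \ge 2$ because~$V \in \B$.
If~$U$ had two $\A$-components, then some~$D_p$ would $\A$-separate two elements of~$U$ by~(C2$'$), which is impossible as~$V \ssm D_p \in \A$.
So~$U \in \A$, and both claims hold in this case.
By symmetry, if~$J$ is a connected proper final set of nodes, then~$\varphi^{-1}(J) \in \B$, and the $\A$-components of its complement are the preimages of the components of~$T - J$.

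In general, the components of~$T[I]$ are connected and initial, so their preimages belong to~$\A$.
The path joining two of them meets a component~$J$ of~$T - I$, which is connected and final.
The two components then lie in distinct components of~$T - J$.
Their preimages thus lie in distinct $\A$-components of~$V \ssm \varphi^{-1}(J)$, and hence of its subset~$U$.
This proves the first half of~(i), and the second is symmetric.
Finally, (ii) follows by applying the connected case to each component of~$T[I]$.
\end{proof}

\begin{lemma}
\label{lem:coefficients}
Let~$\F$ be binested and~$\x \equiv \sum_{S \in \F} c_S \, \e_S$ with all~$c_S \ge 0$.
Set~$c_S := 0$ for~$S \notin \F$, and~$U_t := \set{v \in V}{x_v > t}$ for~$t \in \R$.
Then each~$c_S$ is the Lebesgue measure of~$\set{t \in \R}{S \in \partial U_t}$.
\end{lemma}

\begin{proof}
Let~$T$ and~$\varphi$ represent~$\F$.
Choose a vector~$\y$ indexed by the nodes of~$T$ such that~$y_a - y_b = c_S$ for each arc~$a \to b$ with corresponding member~$S \in \F$.
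By~\eqref{eq:cuts}, we have~$\y \circ \varphi \equiv \x$, and we add a constant to~$\y$ so that~$\y \circ \varphi = \x$.
The set~$I_t := \set{a}{y_a > t}$ is initial and has preimage~$U_t$.
By Lemma~\ref{lem:tree}\,(ii), $\partial U_t$ corresponds to the arcs~$a \to b$ with~$y_b \le t < y_a$.
This also holds when~$I_t$ is empty or contains all nodes.
The statement follows.
\end{proof}

For a permutation~$\sigma$, let~$\F_\sigma$ be the union of the boundaries of its prefixes.
It is binested by Lemma~\ref{lem:chain}, and~$C_{\F_\sigma}$ contains the chamber of~$\sigma$.

\begin{lemma}
\label{lem:contourTree}
If~$U$ is initial in a contour tree~$T$, then~$\partial U$ is the set of cuts of the arcs leaving~$U$.
Consequently, $C_T = C_{\F_\sigma}$ for any linear extension~$\sigma$ of~$T$.
\end{lemma}

\begin{proof}
Each $\A$-component~$A$ of~$U$ is a component of~$T[U]$, and is therefore initial.
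Its branches are thus the components of~$T[V \ssm A]$, which are the complements of the cuts of the arcs leaving~$A$.
This proves the first claim.
Since each arc leaves some prefix of~$\sigma$, the cuts of~$T$ are the members of~$\F_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Lemma~\ref{lem:coefficients}, the coefficients~$c_S$ of a point~$\x \in C_\F$ depend only on~$\x$.
Hence the vectors~$\e_S$ for~$S \in \F$ are linearly independent modulo~$\R\e_V$, and~$C_\F \cap C_{\F'} = C_{\F \cap \F'}$ for any two binested sets.
As subsets of binested sets are binested, these cones form a simplicial fan~$\Sigma := \Sigma(\A,\B)$ with lineality space~$\R\e_V$.
Each chamber lies in some~$C_{\F_\sigma}$, so~$\Sigma$ is an essential coarsening whose maximal cones are the~$C_{\F_\sigma}$.

Let~$T$ and~$\varphi$ represent~$\F_\sigma$.
The tree~$T$ has~$|\F_\sigma| + 1 = n$ nodes.
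All points of the full-dimensional cone~$C_{\F_\sigma}$ are of the form~$\y \circ \varphi$, so~$\varphi$ is injective, and hence bijective.
We can thus view~$T$ as a tree on~$V$ with~$C_T = C_{\F_\sigma}$, and it is a contour tree by Lemma~\ref{lem:tree}\,(i).
Conversely, each contour tree is a vertex digraph of~$\Sigma$ by Lemma~\ref{lem:contourTree}.
Since every subset of~$V$ is initial in some vertex digraph and final in another, we obtain~$(\A_\Sigma, \B_\Sigma) = (\A,\B)$.

Finally, let~$\Sigma'$ be any essential simplicial coarsening.
By Lemmas~\ref{lem:components}, \ref{lem:C1} and~\ref{lem:C2}, the pair~$(\A_{\Sigma'}, \B_{\Sigma'})$ is a contour pair, and the vertex digraphs of~$\Sigma'$ are contour trees of this pair.
So all maximal cones of the complete fan~$\Sigma'$ belong to~$\Sigma(\A_{\Sigma'}, \B_{\Sigma'})$, and the two fans coincide.
\end{proof}

\section{Simple deformed permutahedra}

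We now return to polytopes.
We decide which ones are simple, describe all realizations of a given contour pair, and count the resulting fans.

\subsection{A simplicity criterion}

The building sets of a polytope are those of its normal fan.
They have the following direct description.

\begin{lemma}
\label{lem:submodular}
Let~$\A$ and~$\B$ be the building sets of an $(n-1)$-dimensional deformed permutahedron~$P_f$.
A non-empty set~$U$ is in~$\A$ if and only if~$f(U) < f(U_1) + f(U_2)$ for all partitions of~$U$ into two non-empty sets~$U_1$ and~$U_2$.
The same holds for~$\B$, with~$f$ replaced by~$U \mapsto f(V \ssm U) - f(V)$.
\end{lemma}

\begin{proof}
Consider a vertex maximizing~$\langle \e_U, \cdot \rangle$, with vertex digraph~$H$.
The equality~$f(U) = f(U_1) + f(U_2)$ holds if and only if this vertex maximizes both~$\langle \e_{U_1}, \cdot \rangle$ and~$\langle \e_{U_2}, \cdot \rangle$.
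This means that~$U_1$ and~$U_2$ are initial in~$H$, that is, that no arc joins them.
We conclude by Lemma~\ref{lem:components}.
For~$\B$, apply this to~$-P_f$.
\end{proof}

\begin{definition}
Given two building sets~$\A$ and~$\B$, a triple~$(i,j \mid K)$ is \defn{linked} if~$i$ and~$j$ lie in the same $\A$-component of~$Kij$ and in the same $\B$-component of~$V \ssm K$.
\end{definition}

\begin{lemma}
\label{lem:linked}
If an essential coarsening~$\Sigma$ splits two adjacent chambers of type~$(i,j \mid K)$, then this triple is linked for~$(\A_\Sigma, \B_\Sigma)$.
The converse holds if~$\Sigma$ is simplicial.
\end{lemma}

\begin{proof}
Let~$H$ be the vertex digraph of the chamber in which~$i$ precedes~$j$.
The sets~$K$ and~$Kij$ are initial in~$H$.
By Lemma~\ref{lem:components}, the triple is linked if and only if~$i$ and~$j$ are joined by a path in~$H[Kij]$ and by a path in~$H[V \ssm K]$.
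This is the case if~$i \to j$ is an arc.
Conversely, if~$H$ is a tree, the two paths coincide.
They then lie in~$Kij \cap (V \ssm K) = \{i,j\}$, so that~$i \to j$ is an arc.
\end{proof}

\begin{theorem}
\label{thm:criterion}
An $(n-1)$-dimensional deformed permutahedron~$P_f$ with building sets~$\A$ and~$\B$ is simple if and only if
\begin{enumerate}[(i)]
\item the pair~$(\A,\B)$ satisfies~\textup{(C2)}, and
\item $\delta_{ij|K} f > 0$ for all linked triples~$(i,j \mid K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Lemmas~\ref{lem:C2} and~\ref{lem:linked}.
Conversely, (i) and Lemma~\ref{lem:C1} show that~$(\A,\B)$ is a contour pair.
By Theorem~\ref{thm:classification} and Lemma~\ref{lem:linked}, the simplicial fan~$\Sigma(\A,\B)$ splits exactly the adjacent chambers of linked type.
So does the normal fan of~$P_f$, by~(ii) and the first part of Lemma~\ref{lem:linked}.
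The two fans are therefore equal.
\end{proof}

\begin{example}
Consider the hypergraphic polytope of a connected hypergraph, for which~$f(U)$ counts the hyperedges meeting~$U$.
A set is in~$\A$ if it is connected by its intersections with the hyperedges, and in~$\B$ if it is connected by the hyperedges it contains.
The two kinds of obstructions of~\cite[Thm.~B]{BGPPST} already occur for~$n = 4$, and they illustrate our two conditions.
For the hypergraph~$\{123, 234\}$, the set~$23$ is a minimal $\A$-separator of~$1$ and~$4$ which is not in~$\B$, so~(i) fails.
For~$\{12, 23, 1234\}$, the triple~$(1,3 \mid 4)$ is linked but~$\delta_{13|4} f = 0$, so~(ii) fails.
\end{example}

\subsection{Nestohedra}

The two halves of the definition of a linked triple describe the normal fans of~$-\triangle_\A$ and of~$\triangle_\B$.
Lemma~\ref{lem:linked} thus has the following consequence.

\begin{corollary}
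\label{coro:twoNestohedra}
The fan~$\Sigma(\A,\B)$ splits two adjacent chambers if and only if the normal fans of~$-\triangle_\A$ and~$\triangle_\B$ both split them.
In particular, it is the finest common coarsening of these two fans.
\end{corollary}

\begin{corollary}
\label{coro:rooted}
An essential coarsening~$\Sigma$ is the normal fan of a nestohedron if and only if all its vertex digraphs are rooted trees.
\end{corollary}

\begin{proof}
The forward direction is~\cite[Prop.~7.8]{Postnikov}.
Conversely, suppose that all vertex digraphs are rooted trees.
Then~$\Sigma$ is simplicial.
In a rooted tree, each non-empty initial set is connected, so~$\A_\Sigma$ consists of all non-empty sets.
By Lemma~\ref{lem:linked}, $\Sigma$ splits the same adjacent chambers as the nested fan of~$\B_\Sigma$.
\end{proof}

Taking products gives the corresponding statement for rooted forests and possibly disconnected building sets.

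\subsection{Realizations}

Fix a contour pair~$(\A,\B)$.
For a real vector~$\z$ indexed by the solid sets, let
\[
f_{\z}(U) := \sum_{S \in \partial U} z_S
\quad\text{and}\quad
P(\z) := \set{\x \in \R^n}{\langle \e_V, \x \rangle = 0 \text{ and } \langle \e_S, \x \rangle \le z_S \text{ for all solid } S}.
\]
The usual wall-crossing criterion takes the following form.

\begin{proposition}
\label{prop:realizations}
Up to translation, the polytopes with normal fan~$\Sigma(\A,\B)$ are precisely the polytopes~$P(\z)$ such that~$\delta_{ij|K} f_{\z} > 0$ for all linked triples~$(i,j \mid K)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:cuts} and Lemma~\ref{lem:contourTree}, we have~$\e_U \equiv \sum_{S \in \partial U} \e_S$, and all these vectors lie in a common cone.
So if~$h$ is linear on each cone of~$\Sigma(\A,\B)$, with~$h(\e_V) = 0$ and~$h(\e_S) = z_S$ for all solid~$S$, then
\begin{equation}
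\label{eq:linear}
h(\e_U) = f_{\z}(U) \qquad\text{for all } U \subseteq V.
\end{equation}
Such a function~$h$ exists for every~$\z$, since the fan is simplicial.

If~$(i,j \mid K)$ is not linked, then~$\e_K$, $\e_{Ki}$, $\e_{Kj}$ and~$\e_{Kij}$ lie in a common cone, so~$\delta_{ij|K} f_{\z} = 0$.
Under the stated inequalities, $f_{\z}$ is therefore submodular, and the normal fan of~$P_{f_{\z}}$ is~$\Sigma(\A,\B)$.
The facets of~$P_{f_{\z}}$ then correspond to the solid sets, so it equals~$P(\z)$.
Conversely, translate a polytope with normal fan~$\Sigma(\A,\B)$ into the hyperplane~$\langle \e_V, \x \rangle = 0$, and apply~\eqref{eq:linear} to its support function.
Its submodular function is then some~$f_{\z}$, and the inequalities follow from Lemma~\ref{lem:linked}.
\end{proof}

\subsection{Counting simple deformed permutahedra}

Let~$s_n$ be the number of normal fans of $(n-1)$-dimensional simple deformed permutahedra in~$\R^n$.
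Let~$c_n$ be the number of essential simplicial coarsenings, and~$b_n$ the number of building sets on~$[n]$.
We write~$M_n := \binom{n}{\lfloor n/2 \rfloor}$.

\begin{example}
For~$n = 3$, all separators are singletons, so~(C2) always holds.
Axiom~(C1) says that a $2$-set missing from~$\A$ and a $2$-set missing from~$\B$ must be equal.
Either one of the two building sets contains all $2$-sets, which gives $15$ nested fans and negatives of nested fans, or both miss the same single $2$-set, which gives $3$ parallelograms.
Hence~$s_3 = c_3 = 18$.
\end{example}

For the upper bound, we rely on the following estimate.
It is usually stated for closure operations, which correspond to our families by complementation.

\begin{proposition}[\cite{Alekseev, BDKKS}, see also \cite{Pippenger}]
\label{prop:unionClosed}
The number~$u_m$ of families of subsets of an $m$-set which contain~$\varnothing$ and are closed under union satisfies~$\log_2 u_m \sim M_m$.
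\end{proposition}

\begin{theorem}
\label{thm:counting}
As~$n \to \infty$, we have~$\log_2 s_n \sim \log_2 c_n \sim 2 \log_2 b_n \sim 2 M_n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classification}, we have~$s_n \le c_n \le b_n^2$.
A building set~$\A$ is determined by the families $\set{A \ssm \{v\}}{A \in \A, \ \min A = v}$ for~$v \in [n]$, each of which contains~$\varnothing$ and is closed under union.
Hence~$b_n \le u_0 u_1 \cdots u_{n-1}$.
Since~$M_{m+1}/M_m \to 2$, we have~$\sum_{m < n} M_m \sim M_n$, and Proposition~\ref{prop:unionClosed} gives~$\log_2 b_n \le (1+o(1)) M_n$.

It remains to bound~$s_n$ from below.
Let~$n \ge 5$ and~$k := \lfloor (n-1)/2 \rfloor$, so that~$2 \le k < n-k$.
Choose two arbitrary families~$\mathcal{X}$ and~$\mathcal{Y}$ of $k$-subsets of~$V$.
Let~$\A$ (resp.~$\B$) consist of the singletons, the members of~$\mathcal{X}$ (resp.~$\mathcal{Y}$), and all sets of size greater than~$k$.
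These are building sets, and they form a contour pair:
\begin{itemize}
\item Let~$A \in \A$ and~$B \in \B$ be disjoint. If~$|A| \le k$, then~$V \ssm A \in \B$. Otherwise, $V \ssm B \in \A$. In both cases, (C1) holds.
\item If~$W$ $\A$-separates two elements, then~$V \ssm W \notin \A$. So~$|W| \ge n-k > k$ and~$W \in \B$. By symmetry, (C2) holds.
\end{itemize}
Writing~$m := |K| + 1$, a triple~$(i,j \mid K)$ is linked if and only if~$k \le m \le n-k$, or~$Kij \in \mathcal{X}$, or~$V \ssm K \in \mathcal{Y}$.

Choose~$g : \{0, \dots, n\} \to \R$ with~$g(0) = 0$ such that~$2g(m) - g(m-1) - g(m+1)$ equals~$3$ for~$k \le m \le n-k$, and~$0$ for all other~$m \in [n-1]$.
Define
\[
f(U) := g(|U|) - [U \in \mathcal{X}] - [V \ssm U \in \mathcal{Y}],
\]
where a bracket equals~$1$ if its condition holds and~$0$ otherwise.
For~$k \le m \le n-k$, the brackets contribute at least~$-2$ to~$\delta_{ij|K} f$ since~$k \ne n-k$, and so~$\delta_{ij|K} f \ge 1$.
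For~$m < k$, we have~$\delta_{ij|K} f = [Kij \in \mathcal{X}]$.
For~$m > n-k$, we have~$\delta_{ij|K} f = [V \ssm K \in \mathcal{Y}]$.
Thus~$f$ is submodular, and~$\delta_{ij|K} f > 0$ exactly for the linked triples.
The normal fan of~$P_f$ is therefore~$\Sigma(\A,\B)$.

Distinct choices of~$(\mathcal{X}, \mathcal{Y})$ give distinct fans by Theorem~\ref{thm:classification}.
We conclude that~$\log_2 s_n \ge 2\binom{n}{k} \sim 2 M_n$.
\end{proof}

\section{Contour trees and vertices of simple polytopes}
\label{sec:contourTrees}

In this section, we solve the inequalities of Proposition~\ref{prop:realizations} for a large class of contour pairs coming from graphs, and apply the result to simplicial complexes.

\subsection{Graphical contour pairs}

For a graph~$G$ on~$V$, let~$d(U)$ be the number of edges between~$U$ and~$V \ssm U$.
The use of powers of~$3$ below follows Devadoss' realization of graph associahedra~\cite{Devadoss}.

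\begin{theorem}
\label{thm:graphical}
Let~$(\A,\B)$ be a contour pair such that~$\A$ is the family of tubes of a graph~$G$ and~$\A \subseteq \B$.
Then~$\Sigma(\A,\B)$ is the normal fan of the simple polytope~$P(\z)$, where
\[
z_S := 3^n \, d(S) - 3^{|V \ssm S|}.
\]
\end{theorem}

\begin{proof}
If~$ij$ is an edge of~$G$, then~$\{i,j\} \in \A \cap \B$, so all triples~$(i,j \mid K)$ are linked.
Each cone of~$\Sigma(\A,\B)$ thus lies on one side of the hyperplane~$x_i = x_j$.
The function~$\sum_{ij \in G} |x_i - x_j|$ is therefore linear on each cone, and~\eqref{eq:linear} gives~$d(U) = \sum_{S \in \partial U} d(S)$.
Hence
\[
f_{\z} = 3^n d + f_0,
\qquad\text{where}\qquad
f_0(U) := - \sum_{S \in \partial U} 3^{|V \ssm S|}.
\]
Note that~$\delta_{ij|K} d$ equals~$2$ if~$ij$ is an edge of~$G$, and~$0$ otherwise.

Fix a linked triple~$(i,j \mid K)$, and let~$T$ and~$T'$ be the contour trees of two adjacent chambers of this type.
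Say that~$T$ has the arc~$i \to j$, with cut~$X$, and that~$T'$ has the arc~$j \to i$, with cut~$X'$.
The cones~$C_T$ and~$C_{T'}$ share a facet, so contracting these arcs gives the same tree~$\bar T$, with a distinguished node~$ij$.
The cuts of~$\bar T$, viewed as subsets of~$V$, are the common cuts of~$T$ and~$T'$.
By Lemma~\ref{lem:contourTree}, we can read~$\partial K$, $\partial(Ki)$ and~$\partial(Kij)$ in~$T$, and~$\partial(Kj)$ in~$T'$.
We obtain
\[
\delta_{ij|K} f_0 = - 3^{|V \ssm X|} - 3^{|V \ssm X'|} + \sum_S \alpha_S \, 3^{|V \ssm S|},
\]
where~$S$ ranges over the cuts of~$\bar T$ and
\[
\alpha_S := [S \in \partial K] + [S \in \partial(Kij)] - [S \in \partial(Ki)] - [S \in \partial(Kj)].
\]
We distinguish three kinds of arcs of~$\bar T$.
\begin{itemize}
\item An arc not incident to~$ij$ leaves all four sets or none of them, so~$\alpha_S = 0$.
\item An arc leaving~$ij$ leaves~$Kij$, so~$\alpha_S \ge -1$.
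For these arcs, the sets~$V \ssm S$ are non-empty and pairwise disjoint.
They avoid~$i$, $j$ and the cuts of the arcs entering~$ij$.
\item An arc entering~$ij$ leaves~$K$ but not~$Kij$.
Its tail lies in a component~$A$ of~$G[K]$.
Since~$T[Ki]$ and~$G[Ki]$ have the same components, its head in~$T$ is~$i$ exactly when~$A$ is adjacent to~$i$ in~$G$.
Similarly, its head in~$T'$ is~$j$ exactly when~$A$ is adjacent to~$j$ in~$G$.
At least one of these holds, because~$T[Kij]$ and~$G[Kij]$ have the same components.
So~$\alpha_S = 1$ if~$A$ is adjacent to both~$i$ and~$j$, and~$\alpha_S = 0$ otherwise.
\end{itemize}
Recall also that~$3^a + 3^b \le 3^{a+b}$ for~$a, b \ge 1$.

If~$ij$ is an edge of~$G$, we get~$\delta_{ij|K} f_0 \ge - 2 \cdot 3^{n-1} - 3^{n-2} > -3^n$, and so~$\delta_{ij|K} f_{\z} > 0$.
Otherwise, since the triple is linked, some component of~$G[K]$ is adjacent to both~$i$ and~$j$.
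It gives an arc entering~$ij$ whose cut~$S_0$ satisfies~$\alpha_{S_0} = 1$ and~$S_0 \subseteq X \cap X'$.
Let~$m := |V \ssm S_0|$.
As~$i \in X \ssm S_0$ and~$j \in X' \ssm S_0$, both~$V \ssm X$ and~$V \ssm X'$ have at most~$m-1$ elements.
The sets~$V \ssm S$ for the arcs leaving~$ij$ have at most~$m-2$ elements in total.
Therefore
\[
\delta_{ij|K} f_{\z} = \delta_{ij|K} f_0 \ge 3^m - 2 \cdot 3^{m-1} - 3^{m-2} > 0.
\]
We conclude by Proposition~\ref{prop:realizations}.
\end{proof}

\begin{example}
If~$\B$ consists of all non-empty sets, we obtain a realization of the graph associahedron of~$G$.
If~$\B = \A$ and~$G$ has connected minimal separators, we obtain a simple polytope with the same facet normals as the graphical zonotope of~$G$, whose normal fan refines that of the zonotope.
For the complete graph on~$4$ nodes minus an edge, the zonotope has $12$ facets and $18$ vertices, and the simple polytope has $12$ facets and $20$ vertices.
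\end{example}

\subsection{Contour trees of simplicial complexes}

Let~$X$ be a connected simplicial complex with vertex set~$V$ such that~$H_1(X; \mathbb{Z}/2) = 0$, and let~$G$ be its graph.
The next lemma is standard (see~\cite{Timar}), and we include its short proof.

\begin{lemma}
\label{lem:unicoherent}
All minimal separators of~$G$ are tubes.
\end{lemma}

\begin{proof}
Let~$W$ be a minimal set separating~$u$ and~$v$, and let~$A$ and~$A'$ be the components of~$u$ and~$v$ in~$G - W$.
By minimality, each element of~$W$ has neighbors in both~$A$ and~$A'$.
Suppose that~$W = W_1 \sqcup W_2$, with both parts non-empty and no edge between them.
Let~$Z$ be the set of edges between~$A$ and~$W_1$.
A triangle with an edge in~$Z$ has its third vertex in~$A \cup W_1$, so it has exactly two edges in~$Z$.
Since triangles generate the cycle space of~$G$ over~$\mathbb{Z}/2$, every cycle has an even number of edges in~$Z$.
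But a cycle going from~$W_1$ to~$W_2$ through~$A$ and returning through~$A'$ has exactly one.
\end{proof}

A vector~$\x \in \R^n$ with distinct coordinates defines a function on~$X$ which is affine on each simplex.
Its \defn{Reeb graph} is obtained by collapsing each connected component of each level set to a point.
We place a node at the image of each vertex of~$X$ and orient the arcs downwards, which gives a digraph~$T_{\x}$ on~$V$.
The quotient map is surjective on first homology, so~$T_{\x}$ is a tree.
It is known as the (augmented) \defn{contour tree} of~$\x$, see~\cite{CSA, EdelsbrunnerHarer}.
Recall that a simple polytope is \defn{flag} if any pairwise intersecting facets have a common point.

\begin{corollary}
\label{coro:contourTrees}
There is a flag simple $(n-1)$-dimensional deformed permutahedron such that, for each~$\x$ with distinct coordinates, the vertex maximizing~$\langle \x, \cdot \rangle$ has vertex digraph~$T_{\x}$.
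\end{corollary}

\begin{proof}
Let~$\A$ be the family of tubes of~$G$.
By Example~\ref{exm:graphs} and Lemma~\ref{lem:unicoherent}, $(\A,\A)$ is a contour pair, and Theorem~\ref{thm:graphical} realizes its fan by a simple polytope.
If a union of two or more disjoint tubes is a tube, then so is the union of some two of them.
So~(N2) and~(N3) only need to be checked on pairs, and the polytope is flag.

Let~$\sigma$ list~$V$ by decreasing coordinates of~$\x$, and let~$T$ be the contour tree of~$(\A,\A)$ with linear extension~$\sigma$.
Each prefix and each suffix of~$\sigma$ has the same connected components in~$T$ as in~$G$.
The same holds for~$T_{\x}$.
Indeed, a superlevel or sublevel set of the function retracts onto the subcomplex induced by its vertices, and the quotient map has connected fibers.

As observed in~\cite{CSA}, these components determine a directed tree with linear extension~$\sigma$.
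To see this, let~$v \in V$, and let~$A$ be a component of the prefix before~$v$ which merges with~$v$ when~$v$ is added.
There is a single arc from~$A$ to~$v$.
Its tail is the last element~$u$ of~$A$ which is connected to~$v$ within the suffix starting at~$u$.
All arcs arise in this way, so~$T = T_{\x}$.
\end{proof}

\subsection{Characterizing polytopal contour pairs?}
\label{subsec:open}

The inequalities of Proposition~\ref{prop:realizations} can be infeasible.
The non-polytopal simplicial fan of~\cite[Sect.~2]{HMSSW} corresponds to the contour pair on~$[4]$ in which~$\A$ misses only~$12$ and~$34$, while~$\B$ misses only~$14$ and~$23$.
For the Bier fans of Example~\ref{exm:Bier}, polytopality is tied to threshold complexes~\cite{JTZ, JZ}, so a short combinatorial criterion for all contour pairs seems unlikely.

The graphical case may be more accessible.
In the example just mentioned, $\A$ and~$\B$ are the tubes of two distinct $4$-cycles.
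In contrast, Theorem~\ref{thm:graphical} and its symmetric version give a polytope whenever one graph contains the other.

\begin{problem}
Which contour pairs formed by the tubes of two graphs define polytopal fans?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aarnes}
J.~F.~Aarnes.
Construction of non-subadditive measures and discretization of Borel measures.
\emph{Fund. Math.}, 147:213--237, 1995.

\bibitem{Alekseev}
V.~B.~Alekseev.
The number of families of subsets that are closed with respect to intersections.
\emph{Diskret. Mat.}, 1(2):129--136, 1989.

\bibitem{BGPPST}
J.~Bastidas, F.~G\'elinas, V.~Pilaud, G.~Poullot, A.~Sack, and E.~Tzanaki.
Interval hypergraphic polytopes (or deformed associahedra), Tamari interval posets, and weeping willows.
Preprint, arXiv:2606.18376, 2026.

\bibitem{BDKKS}
G.~Burosch, J.~Demetrovics, G.~O.~H.~Katona, D.~J.~Kleitman, and A.~A.~Sapozhenko.
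On the number of closure operations.
In \emph{Combinatorics, Paul Erd\H{o}s is eighty, Vol.~1}, pages 91--105, 1993.

\bibitem{CSA}
H.~Carr, J.~Snoeyink, and U.~Axen.
Computing contour trees in all dimensions.
\emph{Comput. Geom.}, 24(2):75--94, 2003.

\bibitem{CarrDevadoss}
M.~P.~Carr and S.~L.~Devadoss.
Coxeter complexes and graph-associahedra.
\emph{Topology Appl.}, 153(12):2155--2168, 2006.

\bibitem{Devadoss}
S.~L.~Devadoss.
A realization of graph associahedra.
\emph{Discrete Math.}, 309(1):271--276, 2009.

\bibitem{EdelsbrunnerHarer}
H.~Edelsbrunner and J.~Harer.
\emph{Computational topology: an introduction}.
American Mathematical Society, 2010.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial structures and their applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{EdmondsGiles}
J.~Edmonds and R.~Giles.
A min-max relation for submodular functions on graphs.
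\emph{Ann. Discrete Math.}, 1:185--204, 1977.

\bibitem{FeichtnerSturmfels}
E.~M.~Feichtner and B.~Sturmfels.
Matroid polytopes, nested sets and Bergman fans.
\emph{Port. Math.}, 62(4):437--468, 2005.

\bibitem{HMSSW}
R.~Hemmecke, J.~Morton, A.~Shiu, B.~Sturmfels, and O.~Wienand.
Three counter-examples on semi-graphoids.
\emph{Combin. Probab. Comput.}, 17(2):239--257, 2008.

\bibitem{HoangMutze}
H.~P.~Hoang and T.~M\"utze.
Combinatorial generation via permutation languages. II. Lattice congruences.
\emph{Israel J. Math.}, 244:359--417, 2021.

\bibitem{JTZ}
F.~D.~Jevti\'c, M.~Timotijevi\'c, and R.~T.~\v{Z}ivaljevi\'c.
Polytopal Bier spheres and Kantorovich--Rubinstein polytopes of weighted cycles.
\emph{Discrete Comput. Geom.}, 65:1275--1286, 2021.

\bibitem{JZ}
F.~D.~Jevti\'c and R.~T.~\v{Z}ivaljevi\'c.
Bier spheres of extremal volume and generalized permutohedra.
Preprint, arXiv:2108.00618, 2021.

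\bibitem{Kim}
S.~Kim.
Shellable complexes and topology of diagonal arrangements.
\emph{Discrete Comput. Geom.}, 40(2):190--213, 2008.

\bibitem{LPP}
G.~Loho, A.~Padrol, and G.~Poullot.
Many rays of the submodular cone.
Preprint, arXiv:2510.03177, 2025.

\bibitem{MPSSW}
J.~Morton, L.~Pachter, A.~Shiu, B.~Sturmfels, and O.~Wienand.
Convex rank tests and semigraphoids.
\emph{SIAM J. Discrete Math.}, 23(3):1117--1134, 2009.

\bibitem{PilaudPons}
V.~Pilaud and V.~Pons.
Permutrees.
\emph{Algebr. Comb.}, 1(2):173--224, 2018.

\bibitem{Pippenger}
N.~Pippenger.
Entropy and enumeration of Boolean functions.
\emph{IEEE Trans. Inform. Theory}, 45(6):2096--2100, 1999.

\bibitem{Postnikov}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{Int. Math. Res. Not. IMRN}, (6):1026--1106, 2009.

\bibitem{PRW}
A.~Postnikov, V.~Reiner, and L.~K.~Williams.
Faces of generalized permutohedra.
\emph{Doc. Math.}, 13:207--273, 2008.

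\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial optimization: polyhedra and efficiency}.
Springer, 2003.

\bibitem{Stone}
A.~H.~Stone.
Incidence relations in unicoherent spaces.
\emph{Trans. Amer. Math. Soc.}, 65:427--447, 1949.

\bibitem{Timar}
\'A.~Tim\'ar.
Boundary-connectivity via graph theory.
\emph{Proc. Amer. Math. Soc.}, 141(2):475--480, 2013.

\end{thebibliography}

\end{document}
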